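\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\chap}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\para}[2]{\medskip\textbf{#1.} \emph{#2}\ }
\newcommand{\state}[2]{\medskip\emph{#1 #2}\medskip}
\begin{document}

\begin{center}
{\large ON THE SIZE OF THE SET WHERE THE MOTION\\[2pt] OF A VISCOUS LIQUID IS IRREGULAR}

\bigskip
Introduction.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

I. Consider Navier's equations in $\R^3$, without force and with viscosity one:
\[
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0 .
\]
Leray\footnote{J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248; English translation by R. E. Terrell.} proved that every initial state of finite energy gives rise to a \emph{turbulent solution}, and that this solution is regular outside a closed set $\Sigma$ of times. He also bounded, by the initial energy, the sum of the square roots of the lengths of the bounded intervals of regularity. Scheffer deduced that $\Sigma$ has zero Hausdorff measure of dimension $\frac12$. Robinson and Sadowski, and Kukavica, obtained the corresponding box-counting statements.\footnote{V. Scheffer, Lecture Notes in Math. 565 (1976); J. C. Robinson and W. Sadowski, Nonlinearity 20 (2007); I. Kukavica, Nonlinearity 22 (2009). For recent work see A. Agresti, arXiv:2602.21981, who extends these bounds to stochastic equations, and P. Maremonti, arXiv:2607.21380, on the last irregular time.} The only further gain known to me comes from a theorem of Lei and Ren recalled below. It allows the gauge $\sqrt\tau\,\log(1/\tau)$, up to iterated logarithms. No unforced solution with $\Sigma\neq\emptyset$ is known.\footnote{For the recently announced blow-up under a smooth force (OpenAI, September 2026), see Z. Lei and X. Ren, arXiv:2611.41379.}

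The main result of this paper sharpens Leray's theorem. \emph{For every turbulent solution, the Hausdorff measure $\mathcal H^h(\Sigma)$ vanishes whenever $h(\tau)/\sqrt\tau$ is nonincreasing and}
\[
\int_0^1\Big(\frac{\sqrt\tau}{h(\tau)}\Big)^{2/5}\frac{d\tau}{\tau}=\infty .
\]
One may take, for instance, $h(\tau)=\sqrt\tau\,\log^{5/2}(1/\tau)$ near $0$. The proof rests on the following fact: the liquid cannot dissipate much energy in a short interval unless it already dissipates quickly at the beginning of that interval.

The proof uses only two properties of the nonlinear term: it does no work, and it obeys H\"older's inequalities. Among equations with these two properties \emph{the integral test is exact}. For each gauge that makes the integral converge, I construct such an equation and a solution, smooth at the initial instant, with $\mathcal H^h(\Sigma)>0$.

\medskip
II. The solutions that Leray constructed also satisfy a local energy inequality. For solutions with that property, called \emph{suitable}, one can study the set $S$ of singular points in space and time. Caffarelli, Kohn and Nirenberg showed that its parabolic Hausdorff measure vanishes for the gauge $r$. Choe and Lewis reached $r\log^\alpha(1/r)$ for $\alpha<3/44$, and Lei and Ren reached $r\log(1/r)$, again with room for an iterated logarithm.\footnote{L. Caffarelli, R. Kohn and L. Nirenberg, Comm. Pure Appl. Math. 35 (1982); H. J. Choe and J. L. Lewis, J. Funct. Anal. 175 (2000); Z. Lei and X. Ren, \emph{Quantitative partial regularity of the Navier--Stokes equations and applications}, Adv. Math. (2024), arXiv:2210.01783.} I prove that \emph{it vanishes for the gauge $r\log^2(1/r)$}, and more generally under a second integral test.

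The bound on the parabolic box dimension of $S$ has been lowered in many steps, from the $5/3$ of Robinson and Sadowski to the $7/6$ of Wang and Yang and the $15/13$ of Lu, Chi and Ren.\footnote{Y. Wang and M. Yang, Nonlinearity 32 (2019); Y. Lu, R. Chi and W. Ren, arXiv:2610.17569, where the intermediate results are listed.} I prove that \emph{this dimension is at most $25/23$}.

I have not proved that $\Sigma$ has dimension less than $\frac12$. The construction just mentioned shows that this would require some further property of the nonlinear term. Nor have I proved that $S$ has box dimension at most $1$.

\medskip
\emph{Summary of the paper.}

Chapter I fixes the notation and collects the tools.

Chapter II proves the integral test for $\Sigma$.

Chapter III shows that this test is exact for equations of Navier type.

Chapter IV treats the Hausdorff measure of $S$.

Chapter V treats the box dimension of $S$, and ends with the resulting form of the existence theorem.

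\chap{I. Preliminaries.}

\para{1}{Notation.}
The letter $A$ stands for positive constants. They are absolute, except in Chapter III, where they may depend on the gauge. We write $\ip{\cdot}{\cdot}$ for the scalar product of $L^2(\R^3)$, $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\|\mu\|$ for the mass of a positive measure. For $z=(x,t)$,
\[
Q(z,r)=B(x,r)\times(t-r^2,t+r^2)
\]
is the ball of radius $r$ for the parabolic distance $\max(|x-x'|,|t-t'|^{1/2})$. A number is \emph{dyadic} if it is an integer power of $2$.

On divergence free fields the form $b(f,g,\varphi)=\int(f\cdot\nabla g)\cdot\varphi\,dx$ satisfies
\begin{equation}
b(f,g,\varphi)=-b(f,\varphi,g),\qquad
|b(f,g,\varphi)|\le\|f\|_{p_1}\|\nabla g\|_{p_2}\|\varphi\|_{p_3}\quad\Big(\sum\frac1{p_i}=1\Big).\tag{1.1}
\end{equation}

\para{2}{Turbulent solutions.}
Put $W=\|u(0)\|_2^2$ and $J(t)=\|\nabla u(t)\|_2$. A turbulent solution is a divergence free field $u\in L^\infty(0,\infty;L^2)$, with $J\in L^2(0,\infty)$, that has two properties. First, for $0\le s<t$ and every divergence free $\varphi(x)$ that belongs to $L^2$ with all its derivatives,
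\begin{equation}
\ip{u(t)-u(s)}{\varphi}+\int_s^t\big[\ip{\nabla u}{\nabla\varphi}+b(u,u,\varphi)\big]dt'=0.\tag{1.2}
\end{equation}
Second, for $s=0$ and for almost every $s>0$,
\begin{equation}
\|u(t)\|_2^2+2\int_s^tJ^2dt'\le\|u(s)\|_2^2\qquad(t>s).\tag{1.3}
\end{equation}
We call $s$ \emph{admissible} if (1.3) holds and $J(s)<\infty$. Almost every time is admissible. A time $T>0$ is \emph{irregular} if $J$ is essentially unbounded in each of its neighbourhoods, and $\Sigma$ is the set of irregular times.

Leray proved\footnote{Loc. cit., \S\S\,24 and 32--34.} that $u$ is regular on $(s,s+J(s)^{-4}/A)$ when $s$ is admissible. Hence $\Sigma$ is the complement of his intervals of regularity, $\Sigma\cup\{0\}$ is compact, and
\begin{equation}
(T-s)^{-1/2}\le AJ^2(s)\qquad(s\text{ admissible},\ T\in\Sigma,\ T>s).\tag{1.4}
\end{equation}

\para{3}{Gauges and measures.}
A \emph{gauge of order $a$} is a continuous increasing function $h$ on $[0,1]$, with $h(0)=0$, such that $h(r)/r^a$ is nonincreasing. We write $\mathcal H^h$ for the associated Hausdorff measure on the line, and $\mathcal P^h$ for the one built with the cylinders $Q(z,r)$.

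We use Frostman's lemma.\footnote{L. Carleson, \emph{Selected problems on exceptional sets}, \S\,II. The proof by dyadic cubes applies equally to parabolic dyadic boxes.} If $F$ is compact and $\mathcal H^h(F)>0$, then $F$ carries a finite measure $\mu\ne0$ with $\mu(I)\le h(|I|)$ for all intervals of length $|I|\le1$. If $\mathcal P^h(F)>0$, the same holds with $\mu(Q(z,r))\le h(r)$ for $r\le1$.

We also use Kolmogorov's inequality, which follows by integrating the distribution function. If $m$ is a finite measure, $f\ge0$, and $m\{f>\lambda\}\le K/\lambda$ for all $\lambda>0$, then
\begin{equation}
\int f^q\,dm\le(1-q)^{-1}K^q\|m\|^{1-q}\qquad(0<q<1).\tag{1.5}
\end{equation}

\para{4}{Approximation by affine functions.}
Put
\[
\beta_f(x,r)=r^{-7/2}\inf_{P\ \mathrm{affine}}\|f-P\|^2_{L^4(B(x,r))}.
\]
The next lemma is a local case of a theorem of Dorronsoro.\footnote{J. R. Dorronsoro, Proc. Amer. Math. Soc. 95 (1985), 21--31.} We include its short proof.

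\state{Lemma 1.}{For $r>0$ and $f\in H^1(B(x_0,8r))$,}
\[
\sum_{\rho\le r,\ \rho\ \mathrm{dyadic}}\ \int_{B(x_0,3r)}\beta_f(x,\rho)\,dx\le A\int_{B(x_0,8r)}|\nabla f|^2dx .
\]

Subtract from $f$ its mean, and multiply by a cut-off equal to $1$ on $B(x_0,4r)$. By Poincar\'e's inequality it then suffices to prove
\[
\sum_{k\in\mathbb Z}\int\beta_f(x,2^{-k})\,dx\le A\|\nabla f\|_2^2\qquad\text{for } f\in H^1(\R^3).
\]
Let $f_j$ be the part of $f$ with frequencies in $(2^{j-1},2^j]$, and let $B=B(x,2^{-k})$. The Sobolev and Poincar\'e inequalities give
\begin{align*}
\inf_P\|f_j-P\|_{L^4(B)}&\le A2^{-5k/4}\|\nabla^2f_j\|_{L^2(B)}&&(j\le k),\\
\|f_j\|_{L^4(B)}&\le A2^{3j/4}\|f_j\|_{L^2(B)}+A2^{-j/4}\|\nabla f_j\|_{L^2(B)}&&(j>k).
\end{align*}
Square and integrate in $x$. Since $\sqrt{\beta_f}$ is a seminorm in $f$, we get
\[
\Big(\int\beta_f(x,2^{-k})\,dx\Big)^{1/2}\le A\sum_j2^{-|j-k|/4}\|\nabla f_j\|_2 .
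\]
Young's inequality for sequences concludes the proof.

\chap{II. The irregular times.}

\para{5}{The energy dissipated in an interval.}
Let $s$ be admissible, let $\tau>0$, and put $y=J^2(s)$. If $y=0$, then $u$ vanishes after $s$; so suppose $y>0$. We compare $u$ with the \emph{fixed} field $v$ obtained from $u(s)$ by keeping the frequencies $|\xi|\le\lambda$. The number $\lambda$ will be chosen in a moment. Put $w=u-v$. By the inequalities of Plancherel, Sobolev and Bernstein,
\[
\|w(s)\|_2^2\le\frac y{\lambda^2},\qquad\|\nabla v\|_2^2\le y,\qquad
\|\nabla v\|_\infty\le A_0\lambda^{3/2}y^{1/2},\qquad\|v\|_6\|\nabla v\|_3\le A\lambda^{1/2}y .
\]
Subtracting from (1.3) twice the relation (1.2) with $\varphi=v$ gives
\[
\|w(t)\|_2^2+2\int_s^tJ^2dt'\le\|w(s)\|_2^2+2\int_s^t\big[\ip{\nabla u}{\nabla v}+b(u,u,v)\big]dt'.
\]
We have $2\ip{\nabla u}{\nabla v}\le J^2+y$. By (1.1), we also have $b(u,u,v)=-b(w,v,w)-b(v,v,w)$. Let $N$ be the supremum of $\|w\|_2$ on $[s,s+\tau]$, which is finite. For $t$ in this interval,
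\[
\|w(t)\|_2^2+\int_s^tJ^2dt'\le\frac y{\lambda^2}+\tau y+2A_0\tau\lambda^{3/2}y^{1/2}N^2+A\tau\lambda^{1/2}yN .
\]
Choose $\lambda$ so that $8A_0\tau\lambda^{3/2}y^{1/2}=1$. The third term on the right is then $N^2/4$. The fourth is at most $Ay^{1/2}N/\lambda\le N^2/4+Ay/\lambda^2$.

Taking the supremum in $t$ gives $N^2\le A(y/\lambda^2+\tau y)$, and the integral obeys the same bound. Since $\lambda^{-2}=A\tau^{4/3}y^{2/3}$, we have proved the following.\footnote{The computation adapts Leray's comparison of a turbulent solution with a regular one (loc. cit., \S\,32). The exponent $10/3$ has the same origin in scaling as the known condition $J\in L^{5/2}$ for energy equality; see L. C. Berselli and E. Chiodaroli, Nonlinear Anal. 192 (2020).}

\state{Lemma 2.}{If $s$ is admissible and $\tau>0$, then}
\begin{equation}
\int_s^{s+\tau}J^2dt\le A\tau J^2(s)+A\tau^{4/3}J^{10/3}(s).\tag{2.1}
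\end{equation}

If $(s,s+\tau]$ meets $\Sigma$, then (1.4) shows that the second term dominates the first. Denoting by $D$ the measure $J^2dt$, we obtain
\begin{equation}
D\big((s,s+\tau]\big)\le A\tau^{4/3}J^{10/3}(s)\qquad\text{when }(s,s+\tau]\cap\Sigma\ne\emptyset .\tag{2.2}
\end{equation}

\para{6}{An inequality for the measures carried by $\Sigma$.}
Let $\mu$ be a finite positive measure carried by $\Sigma$. Put
\[
M\mu(s)=\sup_{\tau>0}\frac{\mu\big((s,s+\tau]\big)}{\tau^{4/3}},\qquad
f(s)=\sup_{I\ni s}\frac{\mu(I)}{D(I)} .
\]
Here $I$ runs over the open intervals of $(0,\infty)$, and $0/0=0$.

An interval of positive $\mu$-measure meets $\Sigma$, and $D$ has no atoms. So (2.2) gives
\[
M\mu(s)\le AJ^{10/3}(s)f(s),\qquad\text{that is,}\qquad(M\mu)^{3/5}\le Af^{3/5}J^2,
\]
at every admissible $s$ with $J(s)>0$. At the other admissible times no irregular time follows, and $M\mu(s)=0$.

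A compact subset of $\{f>\lambda\}$ is covered by finitely many intervals with $\mu(I)>\lambda D(I)$, and these can be chosen so that no point lies in more than two. Hence $D\{f>\lambda\}\le2\|\mu\|/\lambda$. Since $\|D\|\le W/2$, inequality (1.5) yields \emph{the fundamental inequality}\footnote{The passage from an integrable supersolution of a sublinear inequality, here $J^2$, to a bound for all measures belongs to the circle of ideas of S. Quinn and I. E. Verbitsky, arXiv:1606.03794 and 1702.02682.}
\begin{equation}
\int_0^\infty(M\mu)^{3/5}ds\le A\,W^{2/5}\|\mu\|^{3/5}.\tag{2.3}
\end{equation}

It contains Leray's inequality. Take finitely many bounded intervals of regularity, of lengths $\ell_i$, and place the mass $\sqrt{\ell_i}$ at the right end of each. On the $i$-th interval $M\mu\ge\ell_i^{-5/6}$, so (2.3) gives $\sum\sqrt{\ell_i}\le AW$.

\para{7}{Application to Frostman measures.}
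Let $h$ be a gauge of order $\frac12$ with $\mathcal H^h(\Sigma)>0$. Then some compact subset of $\Sigma$ carries a measure $\mu\neq0$ with $\mu(I)\le h(|I|)$. This measure has no atoms, so $M\mu$ is lower semicontinuous on $\R$. For $\tau\le1$ put
\[
\lambda(\tau)=h(\tau)\tau^{-4/3},\qquad U(\tau)=\{s\in\R:M\mu(s)>\lambda(\tau)\}.
\]
The set $U=U(\tau)$ is open and bounded. It lies in $(0,\infty)$ when $\tau$ is small. Outside it we have
\begin{equation}
\mu([s,s+\ell])\le\lambda(\tau)\,\ell^{4/3}\qquad(s\notin U,\ \ell>0).\tag{2.4}
\end{equation}

First, $\mu$ is carried by $U$. Indeed, cover the support of $\mu$ by $O(1/\ell)$ closed intervals of length $\ell$. In each one that is not contained in $U$, apply (2.4) at the first point outside $U$. This gives $\mu(\R\setminus U)=O(\ell^{1/3})$, and $\ell$ is arbitrary.

Next, let $I$ be a component of $U$. If $|I|\le\tau$, then (2.4) at its left end gives $\mu(I)\le h(\tau)|I|/\tau$. If $|I|>\tau$, cutting $I$ into pieces of length at most $\tau$ gives $\mu(I)\le2h(\tau)|I|/\tau$. Summing over the components,
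\[
|U(\tau)|\ge\frac{\tau}{2h(\tau)}\|\mu\| .
\]

Finally, $\lambda(\tau/2)\ge2^{5/6}\lambda(\tau)$, because $h$ has order $\frac12$. Summing over all small dyadic $\tau$, we therefore have
\[
A\int_0^\infty(M\mu)^{3/5}ds\ge\sum_\tau\lambda(\tau)^{3/5}|U(\tau)|\ge\frac{\|\mu\|}2\sum_\tau\Big(\frac{\sqrt\tau}{h(\tau)}\Big)^{2/5}.
\]
By (2.3) the last series converges. Its terms are monotone, so the corresponding integral converges too. We have proved:

\state{Structure theorem.}{Let $u$ be any turbulent solution. Every finite positive measure carried by $\Sigma$ satisfies \emph{(2.3)}. Moreover, $\mathcal H^h(\Sigma)=0$ for every gauge $h$ of order $\frac12$ such that}
\begin{equation}
\int_0^1\Big(\frac{\sqrt\tau}{h(\tau)}\Big)^{2/5}\frac{d\tau}\tau=\infty .\tag{2.5}
\end{equation}

\chap{III. Equations of Navier type.}

\para{8}{Definition.}
In (1.2), replace $b$ by a family $b_t$ of trilinear forms, measurable in $t$, that satisfy (1.1). We call the result an \emph{equation of Navier type}. Its turbulent solutions and their irregular times are defined as in \S\,2.

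Inequality (1.4) remains true, by the usual argument. The bound $|b_t(f,g,\varphi)|\le\|f\|_6\|\nabla g\|_3\|\varphi\|_2$ gives, by contraction, a solution in $C(H^1)\cap L^2(H^2)$ that starts from $u(s)$ and lasts a time $J(s)^{-4}/A$. The bound $|b_t(w,g,w)|\le\|w\|_4^2\|\nabla g\|_2$, with (1.3) and Gronwall's lemma, identifies this solution with $u$.

Chapter II used only (1.1)--(1.4). Hence \emph{the structure theorem holds for all equations of Navier type}.

For the rest of this chapter, $h$ is a gauge of order $\frac12$ for which the integral (2.5) converges. We shall construct a solution with $\mathcal H^h(\Sigma)>0$.\footnote{The construction is a dyadic model in the spirit of N. Katz and N. Pavlovi\'c, Trans. Amer. Math. Soc. 357 (2005), and T. Tao, J. Amer. Math. Soc. 29 (2016). Unlike theirs, our forms depend on $t$, which makes it much easier. For Cantor sets of singular points at a single instant, for the Navier--Stokes inequality, see V. Scheffer, Comm. Math. Phys. 110 (1987), and W. S. O\.za\'nski, arXiv:1709.00602.}

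\para{9}{A Cantor set.}
The numbers $\gamma_n=(2^{-n}/h(4^{-n}))^{2/5}$ are nonincreasing and summable. Put
\[
\delta_n=c\max_{0\le j\le n}2^{j-n}\gamma_j,\qquad\tau_n=4^{-n}\delta_n^5,\qquad\lambda_n=2^n\delta_n^{-2},
\]
where $c>0$ is so small that $\sum\delta_n\le1$. Then $\delta_n/2\le\delta_{n+1}\le\delta_n$, and so
\begin{equation}
\tau_{n+1}\le\frac{\tau_n}4,\qquad2\le\frac{\lambda_{n+1}}{\lambda_n}\le8,\qquad
\lambda_n^2\tau_n=\delta_n,\qquad2^{n/2}\tau_n^{-1}=\lambda_n^{5/2}.\tag{3.1}
\end{equation}
Since $\tau_n\le4^{-n}$, we also have $h(\tau_n)\ge\sqrt{\tau_n}\,\gamma_n^{-5/2}\ge c^{5/2}2^{-n}$.

The interval of rank $0$ is $[0,\tau_0]$. An interval $[\alpha,\alpha+\tau_n]$ of rank $n$ contains two \emph{windows} of rank $n$, namely
\[
[\alpha,\alpha+\tfrac14\tau_n]\qquad\text{and}\qquad[\alpha+\tfrac12\tau_n,\alpha+\tfrac34\tau_n].
\]
Each window is followed immediately by an interval of rank $n+1$, of length $\tau_{n+1}$. Let $F$ be the set of points that lie in an interval of every rank.

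Give each interval of rank $n$ the mass $2^{-n}$. An interval whose length $\tau$ lies in $[\tau_{n+1},\tau_n]$ then has mass at most $3\cdot2^{-n}\le Ah(\tau_{n+1})\le Ah(\tau)$. Hence $\mathcal H^h(F)>0$.

\para{10}{The motion.}
Choose $e=\operatorname{curl}\psi$ with $\psi\in C_c^\infty(\{1<|x|<2\})$ and $\|e\|_2=1$. Put $\kappa=\|\nabla e\|_2^2$ and $d=\Delta e+\kappa e$, so that $\ip de=0$. Define
\[
e_n(x)=\lambda_n^{3/2}e(\lambda_nx),\qquad d_n(x)=\lambda_n^{3/2}d(\lambda_nx).
\]
Fields with different indices are supported in disjoint annuli, and $\Delta e_n=\lambda_n^2(d_n-\kappa e_n)$.

We take $u=\sum_{n\ge0}c_n(t)e_n$ with $c_0(0)=1$, and define the amplitudes by recurrence. Suppose that $c_n$ has a known value $a_I>0$ at the beginning of an interval $I$ of rank $n$.

\begin{itemize}
\item In each window of $I$, let $\vartheta$ increase linearly from $0$: up to $\pi/4$ in the first window, and up to $\pi/2$ in the second. Put
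\[
(c_n,c_{n+1})=\varrho\,(\cos\vartheta,\sin\vartheta),\qquad
\varrho'=-\kappa(\lambda_n^2\cos^2\vartheta+\lambda_{n+1}^2\sin^2\vartheta)\varrho,
\]
where $\varrho$ starts from the current value of $c_n$.
\item Between the two windows, let $c_n'=-\kappa\lambda_n^2c_n$.
\item After the second window, let $c_n=0$.
\end{itemize}
The value of $c_{n+1}$ at the end of a window is its starting value in the following interval of rank $n+1$. Outside the intervals of rank $n$ and the windows of rank $n-1$, put $c_n=0$. Each $c_n$ is nonnegative and Lipschitz.

Define $\omega_n=\vartheta'+\kappa(\lambda_{n+1}^2-\lambda_n^2)\sin\vartheta\cos\vartheta$ in the windows of rank $n$, and $\omega_n=0$ elsewhere. Quantities of index $-1$ are taken to be zero. Distinct windows have disjoint interiors, and differentiation gives, almost everywhere,
\begin{equation}
c_n'=-\kappa\lambda_n^2c_n+\omega_{n-1}c_{n-1}-\omega_nc_{n+1},\qquad0\le\omega_n\le A/\tau_n .\tag{3.2}
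\end{equation}

If $I'\subset I$ have ranks $n+1$ and $n$, then (3.1) gives
\[
\tfrac12e^{-128\kappa\delta_n}a_I^2\le a_{I'}^2\le\tfrac12a_I^2 .
\]
As $\sum\delta_n\le1$, it follows that $2^{-n}/A\le a_I^2\le2^{-n}$. Consequently $c_n^2\le2^{1-n}$ at all times, and
\begin{equation}
c_{n-1}^2+c_n^2+c_{n+1}^2\ge2^{-n}/A\qquad\text{whenever }c_n\ne0\text{ or }\omega_n\ne0 .\tag{3.3}
\end{equation}

Thus $u$ is continuous with values in $L^2$, and $J^2=\kappa\sum\lambda_n^2c_n^2$. By (3.2),
\[
\frac12\frac d{dt}\sum_{j\le n}c_j^2+\kappa\sum_{j\le n}\lambda_j^2c_j^2=-\omega_nc_nc_{n+1}\le0 .
\]
Integrating and letting $n\to\infty$ gives (1.3) for every $s\ge0$.

Near a time outside $F$, only finitely many $c_n$ are nonzero. Near the beginning of an interval of rank $n$, we have $J^2\ge2^n/A$. Therefore $\Sigma=F$.

\para{11}{The equation.}
At times when $c_n\ne0$ or $\omega_n\ne0$, put
\[
L_n(f)=\frac{\ip f{c_{n-1}e_{n-1}+c_ne_n+c_{n+1}e_{n+1}}}{c_{n-1}^2+c_n^2+c_{n+1}^2},
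\]
so that $L_n(u)=1$. At other times put $L_n=0$. Define
\begin{multline*}
b_t(f,g,\varphi)=\sum_nL_n(f)\Big\{\omega_n\big[\ip g{e_{n+1}}\ip\varphi{e_n}-\ip g{e_n}\ip\varphi{e_{n+1}}\big]\\
+\lambda_n^2\big[\ip g{e_n}\ip\varphi{d_n}-\ip g{d_n}\ip\varphi{e_n}\big]\Big\}.
\end{multline*}
This form is antisymmetric in $(g,\varphi)$.

To bound it, let $\Omega_n$ be the union of the annuli of indices $n-1$, $n$, $n+1$. Let $E$ be any of $e_{n-1},e_n,e_{n+1},d_n$. Since $E$ is the curl of a field supported in $\Omega_n$, we have for $1\le q\le\infty$
\begin{equation}
|\ip gE|\le A\lambda_n^{3/q-3/2}\|g\|_{L^q(\Omega_n)},\qquad
|\ip gE|\le A\lambda_n^{3/q-5/2}\|\nabla g\|_{L^q(\Omega_n)}.\tag{3.4}
\end{equation}
By (3.1)--(3.4), the $n$-th term of $b_t$ is at most
\[
A\,2^{n/2}\tau_n^{-1}\lambda_n^{-5/2}\,\|f\|_{L^{p_1}(\Omega_n)}\|\nabla g\|_{L^{p_2}(\Omega_n)}\|\varphi\|_{L^{p_3}(\Omega_n)},
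\]
and $2^{n/2}\tau_n^{-1}\lambda_n^{-5/2}=1$. No point lies in more than three of the $\Omega_n$. So H\"older's inequality for sums gives the bound in (1.1), up to a constant factor $K$.

Since $\ip u{d_n}=0$, relation (3.2) gives
\[
\frac d{dt}\ip u\varphi-\ip u{\Delta\varphi}
=\sum_n\Big\{\omega_n\big[c_n\ip\varphi{e_{n+1}}-c_{n+1}\ip\varphi{e_n}\big]-\lambda_n^2c_n\ip\varphi{d_n}\Big\}=-b_t(u,u,\varphi).
\]
Termwise differentiation is legitimate: by (3.4) with $q=\infty$, the $n$-th terms are $O(2^{-n}\|\nabla\varphi\|_\infty)$. This is (1.2). Replacing $u$ by $Ku$ and $b_t$ by $b_t/K$ removes the factor $K$. With \S\,8, we conclude:

\state{Optimality theorem.}{Let $h$ be a gauge of order $\frac12$. Then $\mathcal H^h(\Sigma)=0$ for all turbulent solutions of all equations of Navier type if and only if \emph{(2.5)} holds. If \emph{(2.5)} fails, there is a counterexample whose initial state is smooth and compactly supported.}

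\chap{IV. The singular points: Hausdorff measure.}

\para{12}{Suitable solutions.}
We return to Navier's equations, now in an open set $\Omega\subset\R^3\times\R$. A distributional solution $(u,p)$ is \emph{suitable} if locally $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$, and if
\begin{equation}
\partial_t|u|^2+\dv\big((|u|^2+2p)u\big)-\Delta|u|^2+2|\nabla u|^2\le0\tag{4.1}
\end{equation}
in the sense of distributions. The set $S$ consists of the points near which $u$ is not essentially bounded. It is closed in $\Omega$.

Fix $z=(x_0,t_0)\in S$. Write $Q_R=B_R\times I_R$ for $Q(z,R)$, and consider only cylinders with closure in $\Omega$. The regularity criterion of Caffarelli, Kohn and Nirenberg, in Lin's form,\footnote{F. Lin, Comm. Pure Appl. Math. 51 (1998). The criteria we quote are stated for cylinders that end at the instant considered. One applies them in a cylinder that ends at $t_0+R^2/8$. Inequality (4.4) below is also classical, and goes back to this paper.} gives an absolute $\varepsilon_0>0$ such that
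\begin{equation}
X(R):=R^{-2}\int_{Q_R}\big(|u|^3+|p|^{3/2}\big)\ge\varepsilon_0 .\tag{4.2}
\end{equation}
Testing (4.1) with a cut-off, and using (4.2) to write $X^{2/3}\le AX$, we get
\begin{equation}
\operatorname*{ess\,sup}_{I_{R/2}}\int_{B_{R/2}}|u|^2+\int_{Q_{R/2}}|\nabla u|^2\le A\,R\,X(R).\tag{4.3}
\end{equation}

\para{13}{A recurrence inequality.}
Put $r=R/16$ and $\rho=R/32$. Let $\bar u(t)$ be the mean of $u$ on $B_\rho$, and let $0<\theta\le1/64$. Then
\begin{equation}
X(\theta R)\le A\theta X(R)+A\theta^{-2}\rho^{-2}\int_{Q_\rho}|u-\bar u|^3 .\tag{4.4}
\end{equation}
For the velocity, this follows by writing $u=\bar u+(u-\bar u)$. For the pressure, write $p=p'+p''$, where
\[
p'=(-\Delta)^{-1}\dv\dv\big(\mathbf 1_{B_\rho}(u-\bar u)\otimes(u-\bar u)\big).
\]
The Calder\'on--Zygmund theorem bounds $\int|p'|^{3/2}$ by $A\int_{B_\rho}|u-\bar u|^3$. The remainder $p''$ is harmonic in $B_\rho$, so $\int_{B_{\theta R}}|p''|^{3/2}\le A\theta^3\int_{B_\rho}|p''|^{3/2}$. This proves (4.4).

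We now separate the affine part of $u$. Let $P_\rho(t)$ be the orthogonal projection of $u(t)$, in $L^2(B_\rho)$, onto the affine fields. For $w=(x,t)$ write $\beta(w,r)=\beta_{u(t)}(x,r)$. Put
\[
H(R)=\rho^2\int_{I_\rho}|\nabla P_\rho|^2dt,\qquad G(R)=\frac1r\int_{Q_r}\beta(w,r)\,dw .
\]
The projection is bounded in $L^4(B_\rho)$, and $B_\rho\subset B(x,r)$ for every $x\in B_\rho$. Averaging over these $x$ gives
\begin{equation}
\rho^{-3/2}\int_{I_\rho}\|u-P_\rho\|^2_{L^4(B_\rho)}dt\le AG(R).\tag{4.5}
\end{equation}
The mean of $P_\rho$ is $\bar u$, so $\|P_\rho-\bar u\|_{L^4(B_\rho)}^2\le A\rho^{7/2}|\nabla P_\rho|^2$. We use $\int|v|^3\le\|v\|_{L^2}\|v\|_{L^4}^2$ with $v=u-\bar u$, together with (4.3) and (4.5). This yields
\[
\rho^{-2}\int_{Q_\rho}|u-\bar u|^3\le AX(R)^{1/2}\big(G(R)+H(R)\big).
\]
Insert this in (4.4) and apply Young's inequality:
\begin{equation}
X(\theta R)\le A_1\theta X(R)+A_1\theta^{-5}\big(G(R)^2+H(R)^2\big).\tag{4.6}
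\end{equation}

On the other hand, $P_{\theta\rho}-P_\rho$ is the projection of $u-P_\rho$ in $L^2(B_{\theta\rho})$. Hence
\[
|\nabla P_{\theta\rho}-\nabla P_\rho|^2\le A(\theta\rho)^{-7/2}\|u-P_\rho\|^2_{L^4(B_\rho)},
\]
and by (4.5)
\begin{equation}
H(\theta R)\le2\theta^2H(R)+A\theta^{-3/2}G(R).\tag{4.7}
\end{equation}

Fix a dyadic $\theta\le1/64$ with $A_1\theta\le\frac14$, and put $Z^2=X+8A_1\theta^{-5}H^2$. Then (4.6) and (4.7) give $Z(\theta R)^2\le\frac14Z(R)^2+AG(R)^2$. With (4.2) we obtain:

\state{Lemma 3.}{At every singular point,}
\begin{equation}
Z(R)\ge\sqrt{\varepsilon_0},\qquad Z(\theta R)\le\tfrac12Z(R)+AG(R).\tag{4.8}
\end{equation}

By (4.3), $Z^2$ controls the dissipation in the cylinder. Lemma 3 therefore bounds that dissipation by the \emph{square} of $G$, up to a term that decays. Lemma 1, in turn, allows $G$ to be summed over all scales.\footnote{The idea of gaining a logarithm by dividing the dissipation among the scales is that of Lei and Ren, loc. cit. Here we divide it differently and combine it with the maximal inequality of \S\,14.}

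\para{14}{Summation over the scales.}
Let $h$ be a gauge of order $1$ such that
\begin{equation}
\int_0^1\Big(\frac r{h(r)}\Big)^{1/2}\frac{dr}r=\infty .\tag{4.9}
\end{equation}
Suppose that $\mathcal P^h(S)>0$. Then a compact set $F\subset S$ carries a measure $\mu\ne0$ with $\mu(Q(w,r))\le h(r)$.

Choose a dyadic $R_0\le1$ so small that the cylinders $Q(z,R_0)$, $z\in F$, stay in a compact subset of $\Omega$. Put $R_k=\theta^kR_0$ and $r_k=R_k/16$. Let $Z_k(z)$ and $G_k(z)$ be the values of $Z(R_k)$ and $G(R_k)$ at the point $z$. The numbers $\gamma_k=(r_k/h(r_k))^{1/2}$ are nonincreasing, and $\sum\gamma_k=\infty$.

We first show that
\begin{equation}
\sum_k\gamma_k\frac{G_k(z)}{Z_k(z)}=\infty\qquad\text{for every }z\in F.\tag{4.10}
\end{equation}
Put $l_k=\log(Z_k/\sqrt{\varepsilon_0})\ge0$. By (4.8) and the inequality $x\ge1+\log x$,
\[
A\frac{G_k}{Z_k}\ge\frac{Z_{k+1}}{Z_k}-\frac12\ge\frac12+l_{k+1}-l_k .
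\]
Summation by parts gives $\sum_{k<n}\gamma_k(l_{k+1}-l_k)\ge-\gamma_0l_0$ for every $n$. This proves (4.10).

We next show that the series in (4.10) is integrable with respect to $\mu$, which is a contradiction. Let $m_k$ be the measure $\beta(w,r_k)\,dw$ restricted to $\bigcup_{z\in F}Q(z,r_k)$. Let $m$ be the measure on pairs $(w,k)$ whose $k$-th slice is $m_k$. Finitely many cylinders $Q(z,3r_0)$, $z\in F$, cover all these sets, so Lemma 1 shows that $\|m\|<\infty$. Put
\[
T(w,k)=\sum_{j\ge k}m_j\big(Q(w,2r_k)\big),\qquad f(w,k)=\frac{\mu(Q(w,r_k))}{T(w,k)}\qquad(0/0=0).
\]

Consider the pairs with $f(w,k)>\lambda$. Taking $k=0,1,2,\dots$ in turn, select among them a maximal family $(w_i,k_i)$ for which the cylinders $Q(w_i,r_{k_i})$ are disjoint. Every pair $(w,k)$ considered then satisfies $k\ge k_i$ and $w\in Q(w_i,2r_{k_i})$ for some $i$. Hence
\[
m\{f>\lambda\}\le\sum_iT(w_i,k_i)\le\frac1\lambda\sum_i\mu\big(Q(w_i,r_{k_i})\big)\le\frac{\|\mu\|}\lambda .
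\]
By (1.5), $\int f^{1/2}dm<\infty$.

If $z\in F\cap Q(w,r_k)$, then $Q(w,2r_k)\subset Q(z,3r_k)$. Lemma 1 and (4.3) therefore give
\[
T(w,k)\le A\int_{Q(z,8r_k)}|\nabla u|^2\le Ar_kZ_k(z)^2 .
\]
Moreover $G_k(z)=m_k(Q(z,r_k))/r_k$. By Fubini's theorem and the bound $\mu(Q(w,r_k))\le h(r_k)$,
\[
\gamma_k\int\frac{G_k}{Z_k}\,d\mu\le A\int\frac{\mu(Q(w,r_k))}{\sqrt{h(r_k)\,T(w,k)}}\,dm_k(w)\le A\int f(w,k)^{1/2}dm_k(w).
\]
The sum over $k$ is finite, contrary to (4.10). We have proved:

\state{Theorem on singular points.}{For every suitable solution and every gauge $h$ of order $1$ satisfying \emph{(4.9)}, one has $\mathcal P^h(S)=0$. In particular this holds when $h(r)=r\log^2(1/r)$ near $0$.}

\chap{V. The singular points: box dimension.}

\para{15}{A finite measure.}
For a suitable solution, the measure
\[
d\sigma=\big(|\nabla u|^2+|\nabla^2p|+|u|^{10/3}+|u\cdot\nabla u+\nabla p|^{5/4}\big)\,dx\,dt
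\]
is finite on compact subsets of $\Omega$. We recall the reason.

Near any point, $u$ agrees with a divergence free field $\tilde u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ defined in all of $\R^3$. One obtains it by a cut-off followed by Bogovskii's correction. Then $\tilde u\in L^{10/3}$ and $\tilde u\cdot\nabla\tilde u\in L^{5/4}$. The function $\tilde p=(-\Delta)^{-1}\dv\dv(\tilde u\otimes\tilde u)$ has $\nabla\tilde p\in L^{5/4}$. By compensated compactness\footnote{R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, J. Math. Pures Appl. 72 (1993).} it also satisfies $\|\nabla^2\tilde p\|_1\le A\|\nabla\tilde u\|_2^2$. Finally, $p-\tilde p$ is locally harmonic in $x$ and belongs to $L^{3/2}$, so its spatial derivatives belong locally to $L^{3/2}$.

\para{16}{Axes that follow the liquid.}
Fix a radial $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\int\eta=1$. Let $u_\rho$ be the convolution of $u$, in space, with $\rho^{-3}\eta(\cdot/\rho)$. By the equations, $\partial_tu_\rho$ lies locally in $L^{3/2}_tL^\infty_x$. The solution of
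\[
\zeta'(t)=u_\rho(\zeta(t),t),\qquad\zeta(t_0)=x_0,
\]
therefore has $\zeta''\in L^{3/2}$. The following lemma is essentially due to Vasseur.\footnote{A. Vasseur, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1189--1204.}

\state{Lemma 4.}{There is an absolute $\varepsilon_1>0$ with the following property. Suppose that the tube $\{|t-t_0|<\rho^2,\ |x-\zeta(t)|<\rho\}$ has its closure in $\Omega$, and that the integral of $|\nabla u|^2+|\nabla^2p|$ over it is at most $\varepsilon_1\rho$. Then $(x_0,t_0)\notin S$.}

By scaling and translation, take $\rho=1$ and $t_0=0$. Put
\[
v(x,t)=u(x+\zeta,t)-\zeta',\qquad q(x,t)=p(x+\zeta,t)+\zeta''\cdot x .
\]
The pair $(v,q)$ solves Navier's equations in $Q(0,1)$. It also satisfies (4.1), as one sees by subtracting from (4.1) the equation for $u$ multiplied by $2\zeta'$.

We have $\int\eta v\,dx=0$ at each time. The Sobolev--Poincar\'e inequality therefore gives $\|v\|_{L^2_tL^6_x}\le A\sqrt{\varepsilon_1}$ on $Q(0,1)$. Testing the equation with $\eta$ gives
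\[
\int\eta\nabla q\,dx=-\int\big(\eta\,v\cdot\nabla v+\nabla\eta\cdot\nabla v\big)dx,
\]
and the right side has norm at most $A\sqrt{\varepsilon_1}$ in $L^1_t$. Subtract from $q$ its spatial mean. Since $\|\nabla^2q\|_{L^1}\le\varepsilon_1$, two applications of Poincar\'e's inequality give $\|q\|_{L^1(Q(0,1))}\le A\sqrt{\varepsilon_1}$.

He, Wang and Zhou\footnote{C. He, Y. Wang and D. Zhou, J. Nonlinear Sci. 29 (2019). Their criterion allows $L^a_tL^b_x$ whenever $1\le2/a+3/b<2$.} proved that a suitable solution in a unit cylinder is bounded in the half cylinder if $\|v\|_{L^2_tL^6_x}+\|q\|_{L^1}$ is below an absolute constant. So $v$ is bounded near the origin when $\varepsilon_1$ is small. As $\zeta'$ is bounded, the lemma follows.

\para{17}{The displacement of the axes.}
Let $z=(x_0,t_0)$ and $r\le1$, with the closure of $Q(z,2r)$ in $\Omega$. Put $\rho=r^{25/23}$, and suppose that
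\begin{equation}
\sigma\big(Q(z,2r)\big)\le\varepsilon\rho\qquad(0<\varepsilon\le1).\tag{5.1}
\end{equation}
We show that, for small $\varepsilon$, the tube of Lemma 4 cannot leave $Q(z,2r)$.

Let $V(t)=u_r(x_0,t)$. By H\"older's inequality, the average of $|V|$ over $|t-t_0|<r^2$ is at most
\[
A(\varepsilon\rho\,r^{-5})^{3/10}=A\varepsilon^{3/10}r^{-27/23}.
\]
By the equations, the total variation of $V$ on this interval is at most
\begin{align*}
A\int_{Q(z,r)}\big(r^{-3}|u\cdot\nabla u+\nabla p|+r^{-4}|\nabla u|\big)
&\le Ar^{-2}(\varepsilon\rho)^{4/5}+Ar^{-3/2}(\varepsilon\rho)^{1/2}\\
&\le A\varepsilon^{1/2}r^{-26/23}.
\end{align*}
Hence $|V|\le A\varepsilon^{3/10}r^{-27/23}$ throughout the interval.

For $|x-x_0|\le r$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
|u_\rho(x,t)-V(t)|\le A\rho^{-1/2}\|u(t)-V(t)\|_{L^6(B(x_0,2r))}\le A\rho^{-1/2}\|\nabla u(t)\|_{L^2(B(x_0,2r))}.
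\]
Therefore, for $|t-t_0|\le\rho^2$ and as long as $\zeta$ stays in $B(x_0,r)$,
\[
|\zeta(t)-x_0|\le A\varepsilon^{3/10}r^{-27/23}\rho^2+A\rho^{1/2}(\varepsilon\rho)^{1/2}\le A\varepsilon^{3/10}r .
\]

Fix an absolute $\varepsilon\le\varepsilon_1$ so small that the right side is less than $r/2$. Then $\zeta$ stays in $B(x_0,r)$ for all $|t-t_0|\le\rho^2$, and the tube lies in $Q(z,2r)$. By (5.1) and Lemma 4, $z\notin S$. In other words,
\[
\sigma\big(Q(z,2r)\big)>\varepsilon\,r^{25/23}\qquad\text{for every }z\in S.
\]

Let $F\subset S$ be compact and let $r$ be small. A maximal family of disjoint cylinders $Q(z,2r)$ centred on $F$ has $O(r^{-25/23})$ members. The cylinders of double radius cover $F$. This gives:

\state{Covering theorem.}{For every suitable solution, each compact subset of $S$ can be covered by $O(r^{-25/23})$ parabolic cylinders of radius $r$, as $r\to0$. Its upper parabolic box dimension is thus at most $25/23$.}

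\para{18}{Conclusion.}
The turbulent solutions produced by Leray's regularisation are suitable in $\R^3\times(0,\infty)$.\footnote{A. Biryuk, W. Craig and S. Ibrahim, Contemp. Math. 429 (2007).} The preceding theorems therefore give his existence theorem the following form.

\state{Existence theorem.}{Every divergence free initial state in $L^2(\R^3)$ gives rise to a turbulent solution, defined for all $t\ge0$, with these properties:}

a) \emph{its irregular times have zero Hausdorff measure for every gauge of order $\frac12$ satisfying} (2.5)\emph{, in particular for $\sqrt\tau\,\log^{5/2}(1/\tau)$;}

b) \emph{its singular points have zero parabolic Hausdorff measure for every gauge of order $1$ satisfying} (4.9)\emph{, in particular for $r\log^2(1/r)$;}

c) \emph{every compact set of its singular points has upper parabolic box dimension at most $25/23$.}

\medskip
\emph{N. B.} Property a) holds for all turbulent solutions, and b) and c) hold for all suitable ones. Chapter III shows that a) cannot be improved for equations of Navier type. It does not produce a singular solution of Navier's equations themselves. I do not know whether the exponent $2$ in b), or the number $25/23$ in c), is optimal in a comparable sense.

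\end{document}
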